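\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Ps}{\widetilde{\cP}^{\mathfrak s}}
\newcommand{\uPs}{\underline{\widetilde{\cP}}^{\mathfrak s}}
\newcommand{\Fs}{\cF^{\mathfrak s}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
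\newcommand{\bv}{\mathbf v}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Preprojective CoHA and Yangians]{A short route from the preprojective cohomological Hall algebra to the Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Yang and Zhao comparing the preprojective cohomological Hall algebra (CoHA) with the Borel Yangian. It rests on two limits of rational functions. Sending one variable to infinity gives the Serre relations and the non-vanishing of root vectors. Collecting the variables into clusters then gives injectivity, uniformly in type $ADE$.

We also give short proofs of their other three main theorems: the associativity of the CoHA, its action on quiver varieties, and its shuffle description, for any quiver and any oriented cohomology theory.
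\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
To a quiver $Q$ without edge loops one attaches a symmetric Kac--Moody algebra $\fg_Q$ and a family of quiver varieties. By work of Nakajima \cite{Na01} and Varagnolo \cite{Va}, the quantum loop algebra of $\fg_Q$ acts on the equivariant $K$-theory of these varieties, and the Yangian acts on their equivariant homology. Extending a construction of Schiffmann and Vasserot \cite{SV1}, Yang and Zhao \cite{YZ} obtained an algebra which plays this role for every quiver and every oriented cohomology theory. For Chow groups they identified its spherical part with a half of the Yangian.

The purpose of this paper is to simplify the proof of that identification, Theorem~\ref{D} below. Its statement depends on the other three theorems in the introduction of \cite{YZ}. We prove all four in their original generality, and use no result of \cite{YZ}.

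\subsection{The preprojective CoHA}
Let $Q=(I,H)$ be a finite quiver, with loops allowed, and let $\overline Q$ be its double. For $v\in\N^I$, the group $G_v=\prod_k\mathrm{GL}_{v^k}$ acts on the space $R_v$ of representations of $\overline Q$ of dimension $v$. Let $\Lambda_v\subset R_v$ be the zero scheme of the moment map. A torus $T$ scales each arrow of $\overline Q$ by a character, and the characters of any two opposite arrows multiply to one fixed character $\kappa$. For an equivariant oriented Borel--Moore homology theory $A$, put $\hbar=c_1(\kappa)$ and
\[
\cP=\bigoplus_v\cP_v,\qquad \cP_v=A_{G_v\times T}(\Lambda_v).
\]

\begin{thm}[\S\ref{ss:assoc}]\label{A}
The Hall multiplication makes $\cP$ an associative $\N^I$-graded $A_T(\pt)$-algebra.
\end{thm}

\subsection{Action on quiver varieties}
Let $\fM(v,w)$ be the Nakajima quiver variety, and put $\cM(w)=\bigoplus_vA_{G_w\times T}(\fM(v,w))$. As in \cite{YZ}, operators act on the right.

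\begin{thm}[\S\ref{ss:assoc}]\label{B}
For every $w\in\N^I$, the Hall correspondences define a homomorphism of graded $A_T(\pt)$-algebras $\cP\to\End(\cM(w))$.
\end{thm}

We describe the multiplication by restricting the moment map to block triangular representations. This description is well known; see \cite{SV2,VV}. Both theorems then follow from one lemma, which needs neither Lagrangian correspondences nor dg-stacks.

\subsection{The shuffle description}
Let $\SH$ be the shuffle algebra of $Q$ and the formal group law of $A$, recalled in \S\ref{ss:shuffle}.

\begin{thm}[\S\ref{ss:shuffle}]\label{C}
Suppose $\Q\subset A(\pt)$. Push-forward along $\Lambda_v\subset R_v$ is an algebra homomorphism $\Theta:\cP\to\SH$. In degree $v$, its kernel and cokernel are killed by the Euler class $\eu(\mathrm{Lie}\,G_v\otimes\kappa)$.
\end{thm}

This class is inverted in the localization used in \cite{YZ} (Remark~\ref{r:torsion}), so $\Theta$ becomes an isomorphism there.

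\subsection{The Yangians}
Now let $Q$ have no edge loops, let $A=\CH$ be the Chow group with rational coefficients, and let $T=\mathbb G_m$ act as in \S\ref{s:yangian}. Let $\widetilde\cP$ be $\cP$ with the multiplication twisted by the sign of the Euler form. Its spherical subalgebra $\Ps$ is generated by the components whose degrees are the simple roots $\alpha_k$. Write $\uPs$ for the quotient of $\Ps$ by torsion, and $\cP^0$ for the Cartan part (\S\ref{ss:cartan}).

\begin{thm}[\S\ref{ss:proofD}]\label{D}
Let $Q$ be a quiver without edge loops.
\begin{enumerate}
\item There is a surjective algebra homomorphism $\Gamma:Y^{\ge0}_\hbar(\fg_Q)\to\uPs\rtimes\cP^0$.
\item If $Q$ is of type $ADE$, then $\Gamma$ is an isomorphism and $\Ps=\uPs$. Under $\Gamma$, the action of $\Ps\rtimes\cP^0$ on each $\cM(w)$ corresponds to Varagnolo's action of $Y^{\ge0}_\hbar(\fg_Q)$.
\end{enumerate}
\end{thm}

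In \cite{YZ}, the Serre relations are deduced from an identity of symmetric functions proved in an appendix. Part (2) is deduced from the faithfulness of $\bigoplus_w\cM(w)$. That requires Varagnolo's theorem, Nakajima's work on tensor products \cite{Na13}, and a result on Hopf ideals of the Yangian \cite{GTL}.

Other proofs of embeddings of this kind are known. Enriquez \cite{En} embedded quantum current algebras of finite type into the shuffle algebras of Feigin and Odesskii by means of Lie bialgebra duality, and stated the rational analogue. A related argument, with a coproduct and a non-degenerate pairing, is used for affine Yangians in \cite{YZ2}. Lyndon words \cite{NT} and specialization maps constructed type by type \cite{Ts,HT} also determine the image of the embedding, which we do not attempt. On the geometric side, general torsion-freeness theorems are proved in \cite{SV2,VV}.

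The proof here uses no coproduct, pairing, PBW theorem or representation theory of the Yangian, and no general torsion-freeness theorem. It has three steps.
\begin{enumerate}
\item The leading coefficient of a shuffle commutator at infinity is given by the bracket with a Chevalley generator $\sff_k$ (Lemma~\ref{l:infty}). So Serre elements vanish and root vectors do not.
\item A scaling limit turns shuffle products into products in tensor powers (Lemma~\ref{l:cluster}). This reduces injectivity to the first step.
\item The relations in type $ADE$ lie in degrees where $\Lambda_v$ is a point or a union of two linear spaces. So they lift from the shuffle algebra to the CoHA (Proposition~\ref{p:lift}).
\end{enumerate}
The first step recalls the link between free Lie algebras and logarithmic forms in \cite{ScV}, and the use of limits of shuffle elements in \cite{Ne}. The second transfers to shuffle algebras a known principle: a Yangian degenerates to a current algebra when the evaluation parameters are large \cite[\S5.5.3]{MO}.

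\subsection*{Summary}
In type $ADE$ we construct surjections
\[
Y^+_\hbar(\fg_Q)\twoheadrightarrow\Ps\twoheadrightarrow\uPs\cong\Fs,
\]
where $\Fs$ is an explicit algebra of rational functions, and show that their composition is injective.

\section{Oriented Borel--Moore homology theories}
The framework is that of \cite{YZ}. We use the following standard properties of $A$; see \cite[Chapters 5 and 6]{LM}, and \cite{CZZ} for the equivariant setting. There are proper push-forwards, smooth pull-backs, refined Gysin pull-backs, Chern classes and exterior products. They are functorial, and commute with each other in Cartesian squares. Homotopy invariance and the self-intersection formula hold. A refined pull-back is unchanged by a Tor-independent base change of the morphism defining it.

If $P$ is a parabolic subgroup with Levi quotient $L$, then $A_P=A_L$ on $L$-schemes. If $P\subset P'$ are parabolic, then $A_P(Z)=A_{P'}(P'\times_PZ)$. These identifications respect the operations above. For $Z$ closed and $P$-stable in a $P'$-scheme $X$, the proper map $P'\times_PZ\to X$ therefore gives
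\[
\Ind_P^{P'}:A_P(Z)\to A_{P'}(X).
\]
These maps are transitive.

Let $s$ be an invariant section of an equivariant vector bundle $N$ on $X$, with zero scheme $\iota:Z\to X$. Regard $X$ as a scheme over $N$ through $s$. Refined pull-back along the zero section defines the localized Euler class $s^!:A(X)\to A(Z)$. It commutes with proper push-forward and smooth pull-back. It equals $\iota^*$ if $X$ is smooth and $s$ is transverse to the zero section.

\begin{lemma}\label{l:euler}
\begin{enumerate}
\item Both $\iota_*s^!$ and $s^!\iota_*$ are multiplication by $\eu(N)$.
\item Let $0\to N'\to N\to N''\to0$ be exact. Let $s''$ be the image of $s$ in $N''$, and let $s'$ be the section of $N'$ obtained by restricting $s$ to the zero scheme of $s''$. Then $s^!=(s')^!(s'')^!$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By homotopy invariance $0^*=s^*$, so $\iota_*s^!=0^*s_*=s^*s_*=\eu(N)$. Next, $s^!\iota_*=(s|_Z)^!$. This is $\eu(N)$ by the first formula, since $s|_Z=0$.

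(2) Factor the zero section as $X\to N'\to N$. The second map is a flat base change of the zero section of $N''$.
\end{proof}

\section{The preprojective CoHA and its representations}
\subsection{Hall multiplication}
Let $V,W$ be $I$-graded vector spaces of dimensions $v,w$. Put
\[
R_{v,w}=R_v\oplus\Hom_I(W,V)\oplus\Hom_I(V,W),\qquad
\mu(x,i,j)=\sum_{h\in H}[x_h,x_{h^*}]+ij.
\]
The torus scales $i$ and $j$ by characters with product $\kappa$. A point is \emph{stable} if $\ker j$ contains no non-zero $x$-invariant graded subspace. Let $\Lambda_{v,w}$ be the stable locus of $\mu^{-1}(0)$. It is a principal $G_v$-bundle over $\fM(v,w)$.

We write the construction in the framed case. For the unframed case, put $W=0$ and omit the word ``stable'' throughout. Equivariance under $G_w\times T$ is left out of the notation.

Let $\bv=(v_1,\dots,v_n)$ have sum $v$, and fix a corresponding decomposition $V=V_1\oplus\dots\oplus V_n$. Let $P\subset G=G_v$ be the stabilizer of the flag $V_1\subset V_1\oplus V_2\subset\cdots$. Let $L$ be its Levi quotient, and $\fu$ the nilradical of its Lie algebra $\fp$. Let $R_\bv\subset R_{v,w}$ be the subspace on which $x$ preserves the flag and $i(W)\subset V_1$. Taking diagonal blocks is a linear surjection
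\[
\pi:R_\bv\to R_{v_1,w}\times R_{v_2}\times\dots\times R_{v_n}.
\]
On $R_\bv$ the map $\mu$ takes values in $\fp$, and its diagonal blocks are the moment maps of the diagonal blocks. The first block of a stable point is stable, since it is a subrepresentation. Define
\[
\Lambda_\bv=\Lambda_{v_1,w}\times\Lambda_{v_2}\times\dots\times\Lambda_{v_n},\qquad
E=\pi^{-1}(\Lambda_\bv)^{\mathrm{stable}},\qquad Z=R_\bv\cap\Lambda_{v,w}.
\]
Then $\pi:E\to\Lambda_\bv$ is smooth, $\mu|_E$ is a section of the bundle with fibre $\fu\otimes\kappa$, and its zero scheme is $Z$. As $Z$ is closed in $\Lambda_{v,w}$, we may set
\[
m_\bv=\Ind_P^G\circ\,\mu^!\circ\pi^*:\ A_L(\Lambda_\bv)\to A_G(\Lambda_{v,w}).
\]
For $n=2$, composing with the exterior product gives the Hall multiplication in the unframed case and the action on $\cM(w)$ in the framed case. Each of the three operations is $A_G(\pt)$-linear, so
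\begin{equation}\label{e:linear}
c\cdot m_\bv(\gamma)=m_\bv(c|_L\cdot\gamma)\qquad\text{for }c\in A_G(\pt).
\end{equation}

\begin{remark}
These are the maps of \cite{YZ}. There, $\mu^!\pi^*$ is replaced by the refined pull-back from $\{0\}\times\Lambda_\bv$ along $(\mu,\pi):R_\bv\to B$. Here $B$ consists of the pairs $(c,y)$, with $c\in\fp$ and $y$ in the target of $\pi$, such that $c\equiv\mu(y)$ modulo $\fu$. The map $(\mu,\pi)$ is the zero section $R_\bv\to\fu\times R_\bv$ followed by the smooth map $(\nu,y)\mapsto(\mu(y)-\nu,\pi(y))$. Over the stable locus, the preimage of $\{0\}\times\Lambda_\bv$ under this smooth map is the graph of $\mu|_E$. The refined pull-back is therefore $\mu^!\pi^*$.
\end{remark}

\subsection{Associativity and the action}\label{ss:assoc}
Let $\bv'$ be obtained from $\bv$ by merging consecutive blocks, and mark its data with a prime. Carry out the construction inside each block of $\bv'$, and mark the resulting data with a bar. Thus $\bar P\subset L'$ is the image of $P$, we have $\bar\fu=\fu/\fu'$, and
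\[
\bar m=\Ind_{\bar P}^{L'}\bar\mu^!\,\bar\pi^*:A_L(\Lambda_\bv)\to A_{L'}(\Lambda_{\bv'}).
\]

\begin{lemma}\label{l:trans}
We have $m_{\bv'}\circ\bar m=m_\bv$.
\end{lemma}
\begin{proof}
Taking $\bv'$-diagonal blocks is a smooth map $\rho:E\to\bar E$ with $\pi=\bar\pi\rho$. The image of $\mu|_E$ in $\bar\fu$ is $\bar\mu\rho$, and its zero scheme is $Y=\rho^{-1}(\bar Z)$. A point of $R_{\bv'}$ lies in $R_\bv$ exactly when its diagonal blocks are block triangular. Hence $Y=(\pi')^{-1}(\bar Z)$ as a subscheme of $E'$. Since $P'/P=L'/\bar P$, the square
\[
\begin{CD}
P'\times_PY@>>>E'\\
@VVV@VV{\pi'}V\\
L'\times_{\bar P}\bar Z@>>>\Lambda_{\bv'}
\end{CD}
\]
is Cartesian. By base change,
\[
m_{\bv'}\bar m=\Ind_{P'}^G(\mu')^!\Ind_P^{P'}\rho^*\bar\mu^!\,\bar\pi^*
=\Ind_P^G\,(\mu|_Y)^!\,(\bar\mu\rho)^!\,\pi^*.
\]
This is $m_\bv$, by Lemma~\ref{l:euler}(2) for $0\to\fu'\to\fu\to\bar\fu\to0$.
\end{proof}

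\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Apply the lemma to the two ways of merging a pair of blocks of $(v_1,v_2,v_3)$. Both $(\gamma_1\gamma_2)\gamma_3$ and $\gamma_1(\gamma_2\gamma_3)$ equal $m_{(v_1,v_2,v_3)}(\gamma_1\boxtimes\gamma_2\boxtimes\gamma_3)$. The element $1\in\cP_0$ acts as the identity. The unframed case is Theorem~\ref{A}, and the framed case is Theorem~\ref{B}.
\end{proof}

\subsection{Nakajima's raising operators}
For $\bv=(v_1,\alpha_k)$, the quotient $Z/P$ is the Hecke correspondence. It has projections $p_1$ to $\fM(v_1,w)$ and $p_2$ to $\fM(v_1+\alpha_k,w)$, and carries the line bundle $\mathcal L_k$ with fibre $V/V_1$. Since $\Lambda_{\alpha_k}=R_{\alpha_k}$, we have $\cP_{\alpha_k}=A_{\mathbb G_m\times T}(\pt)$. Let $\lambda$ be the first Chern class of the standard character of $\mathbb G_m$.

\begin{prop}\label{p:hecke}
The element $f(\lambda)\in\cP_{\alpha_k}$ acts by $\gamma\mapsto p_{2*}\big(f(c_1(\mathcal L_k))\,p_1^*\gamma\big)$.
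\end{prop}
\begin{proof}
We use Nakajima's usual transversality argument \cite{Na98}. The second diagonal block of $\mu$ vanishes, so $\mu$ maps $R_\bv$ to $\Hom_I(V,V_1)$. At a stable point, let $\eta\in\Hom_I(V_1,V)$ be orthogonal to the image of $d\mu$ under the trace pairing. Varying $x$ by maps $V\to V_1$ gives $x\eta=\eta x|_{V_1}$, and varying $i$ gives $j\eta=0$. So the image of $\eta$ is $x$-invariant and lies in $\ker j$, whence $\eta=0$.

Thus $\mu$ is a submersion on the stable locus of $R_\bv$. It follows that $E=\mu^{-1}(\fu)$ is smooth and that $\mu|_E$ is transverse to zero. Hence $\mu^!\pi^*$ is the ordinary pull-back to the smooth variety $Z$. It takes $\gamma\boxtimes f$ to $f(c_1(\mathcal L_k))\,p_1^*\gamma$. Finally, $\Ind_P^G=p_{2*}$.
\end{proof}

\subsection{The shuffle formula}\label{ss:shuffle}
Suppose $\Q\subset A(\pt)$, and let $F$ be the formal group law of $A$. As in \cite{YZ}, we take the Borel construction of the equivariant theory in this subsection. Then $\SH_v=A_{G_v\times T}(R_v)=A_{G_v\times T}(\pt)$ consists of the $\fS_v$-invariant power series in the Chern roots, over $A_T(\pt)$. Here $\fS_v=\prod_k\fS_{v^k}$. For $\CH$ one takes polynomials.

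We view an element of $\SH_v$ as a function $f(X)$ of a set $X$ of variables, $v^k$ of which have \emph{colour} $k$. On sets with other colour multiplicities $f$ is zero. The product on $\SH=\bigoplus_v\SH_v$ is
\begin{equation}\label{e:shuffle}
(f*g)(X)=\sum_{X=X'\sqcup X''}f(X')\,g(X'')\prod_{a\in X',\,b\in X''}K(a,b).
\end{equation}
For $a$ of colour $k$ and $b$ of colour $l$, the kernel is
\[
K(a,b)=\Big(\frac{a-_Fb+_F\hbar}{b-_Fa}\Big)^{\delta_{kl}}\prod_{h:k\to l\text{ in }\overline Q}(b-_Fa+_Ft_h),
\]
where $t_h$ is the first Chern class of the character scaling $h$. Formula \eqref{e:shuffle} is associative for any kernel, since both triple products are the same sum over decompositions of $X$ into three parts.

We need the classical push-forward formula for flag varieties \cite{BE,CZZ}. Under $A_G(G/P)=A_L(\pt)$, the push-forward of $f$ to a point is $\sum_\sigma\sigma\big(f/\eu(\mathrm{Lie}\,G/\fp)\big)$, where $\sigma$ runs over the Weyl group of $G$ modulo that of $L$.

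\begin{proof}[Proof of Theorem~\ref{C}]
Let $\bv=(v_1,v_2)$, and push $\mu^!\pi^*(\gamma_1\boxtimes\gamma_2)$ forward along $Z\subset E\subset R_\bv\subset R_v$. By Lemma~\ref{l:euler}(1) and base change, the result is
\[
\Theta(\gamma_1)\,\Theta(\gamma_2)\,\eu(\fu\otimes\kappa)\,\eu(R_v/R_\bv)\in A_P(R_v).
\]
Its push-forward along $G/P$ is $\Theta(\gamma_1\gamma_2)$. We have $\fu=\Hom_I(V_2,V_1)$, $\mathrm{Lie}\,G/\fp=\Hom_I(V_1,V_2)$ and $R_v/R_\bv=\bigoplus_{h:k\to l}\Hom(V_1^k,V_2^l)$. The push-forward formula therefore gives \eqref{e:shuffle}. It also shows that $\SH$ is closed under $*$.

Now view $\mu$ as a section of $\mathrm{Lie}\,G_v\otimes\kappa$ on $R_v$. It gives a map $\mu^!:\SH_v\to\cP_v$. By Lemma~\ref{l:euler}(1), both $\Theta\mu^!$ and $\mu^!\Theta$ are multiplication by $\eu(\mathrm{Lie}\,G_v\otimes\kappa)$.
\end{proof}

\begin{remark}\label{r:torsion}
In \cite{YZ}, where $\kappa$ is non-trivial, one localizes at the ideal of series that vanish when all Chern roots are zero. Our Euler class specializes to $\hbar^{\dim G_v}\ne0$, so it is inverted. \emph{Torsion} means the kernel of this localization. For $A=\CH$ the ring $\SH_v$ is a domain, so the torsion of $\cP_v$ is exactly $\ker\Theta$.
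\end{remark}

\section{Yangians and shuffle algebras}\label{s:yangian}
From now on $Q$ has no edge loops and $A=\CH$. Let $n_{kl}$ be the number of arrows $k\to l$ in $Q$. Put
\[
\chi(u,v)=\sum_ku^kv^k-\sum_{k,l}n_{kl}u^kv^l,\qquad(u,v)=\chi(u,v)+\chi(v,u),\qquad c_{kl}=(\alpha_k,\alpha_l).
\]
The height of $v$ is $|v|=\sum_kv^k$. We take $T=\mathbb G_m$ with Nakajima's weights, which is the specialization $t_1=t_2=\hbar/2$ of \cite{YZ}. That is, for $k\ne l$ and $n=-c_{kl}$, the $n$ arrows $k\to l$ of $\overline Q$ have weights $n,n-2,\dots,2-n$. The maps $i,j$ have weight $1$, and $\kappa$ has weight $2$.

\subsection{The Yangian}
As in \cite{YZ,YZ2}, the $\Q[\hbar]$-algebra $Y^+=Y^+_\hbar(\fg_Q)$ has generators $x_{k,r}$ ($k\in I$, $r\in\N$) and defining relations
\begin{gather}
[x_{k,r+1},x_{l,s}]-[x_{k,r},x_{l,s+1}]=\tfrac{c_{kl}\hbar}2(x_{k,r}x_{l,s}+x_{l,s}x_{k,r}),\tag{Y1}\label{Y1}\\
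\sum_{\sigma\in\fS_n}\ad x_{k,r_{\sigma(1)}}\cdots\ad x_{k,r_{\sigma(n)}}(x_{l,s})=0\qquad(k\ne l,\ n=1-c_{kl}).\tag{Y2}\label{Y2}
\end{gather}
The Borel Yangian $Y^{\ge0}$ has in addition commuting generators $h_{k,r}$, subject to
\begin{equation}\tag{Y3}\label{Y3}
\begin{gathered}
{[h_{k,0},x_{l,s}]}=c_{kl}x_{l,s},\\
[h_{k,r+1},x_{l,s}]-[h_{k,r},x_{l,s+1}]=\tfrac{c_{kl}\hbar}2(h_{k,r}x_{l,s}+x_{l,s}h_{k,r}).
\end{gathered}
\end{equation}

Let $\tilde\fg$ be the Lie algebra over $\Q$ with generators $\se_k,\sff_k,\sh_k$ and relations
\[
[\sh_k,\sh_l]=0,\quad[\sh_k,\se_l]=c_{kl}\se_l,\quad[\sh_k,\sff_l]=-c_{kl}\sff_l,\quad[\se_k,\sff_l]=\delta_{kl}\sh_k.
\]
We use two classical facts \cite[Theorems 1.2 and 9.11]{Kac}. The $\se_k$ generate a free Lie algebra $\tilde\fn\subset\tilde\fg$. The positive part $\fn$ of $\fg_Q$ is the quotient of $\tilde\fn$ by the Serre relations $(\ad\se_k)^{1-c_{kl}}\se_l=0$. The second fact is needed only in type $ADE$.

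\subsection{Twisting the CoHA}
Multiply the product and the action in degrees $(v_1,v_2)$ by $(-1)^{\chi(v_2,v_1)}$. As $\chi$ is bilinear, we obtain algebras $\widetilde\cP$ and $\widetilde\SH$, a homomorphism $\Theta$ between them, and an action of $\widetilde\cP$ on $\cM(w)$. (The sign in \cite{YZ} has an extra factor $-1$. The map $\gamma\mapsto-\gamma$ on $\widetilde\cP$ identifies the two conventions, for both the product and the action.)

Let $\cF=\bigoplus_v\cF_v$, where $\cF_v$ is the space of $\fS_v$-invariant rational functions over $\Q(\hbar)$. Give $\cF$ the product \eqref{e:shuffle} with kernel
\[
\zeta(a,b)=1+\frac{c_{kl}\hbar}{2(a-b)}\qquad(a\text{ of colour }k,\ b\text{ of colour }l).
\]
Put $\xi_{k,r}=\lambda^r\in\cF_{\alpha_k}$, and let $\Fs$ be the $\Q[\hbar]$-algebra generated by these elements.

The kernel of $\widetilde\SH$ is $(-1)^{\chi(\alpha_l,\alpha_k)}K(a,b)=\zeta(a,b)\,d(a,b)$. Here $d=1$ if $c_{kl}\ge0$, while for $n=-c_{kl}>0$
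\[
d(a,b)=(-1)^{n_{kl}}(a-b)\prod_{p=1}^{n-1}\Big(a-b-(n-2p)\frac\hbar2\Big).
\]
Since $n_{kl}+n_{lk}=n$, we have $d(a,b)=d(b,a)$. Therefore
\[
f(X)\mapsto(-1)^{|X|}f(X)\prod_{\{a,b\}\subset X}d(a,b)^{-1}
\]
is an injective algebra homomorphism $\widetilde\SH\to\cF$. With Theorem~\ref{C} and Remark~\ref{r:torsion}, it gives
\begin{equation}\label{e:PF}
\uPs\cong\Fs,\qquad\cP_{\alpha_k}\ni-\lambda^r\longmapsto\xi_{k,r}.
\end{equation}

\subsection{The map from the Yangian to the shuffle algebra}
Let $\omega:\tilde\fn\to\cF$ be the Lie algebra homomorphism with $\omega(\se_k)=\xi_{k,0}$.

\begin{lemma}\label{l:infty}
Let $y\in\tilde\fn$ be a weight vector of height at least $2$, and let $u$ be one of the variables of $\omega(y)$, of colour $k$. As $u\to\infty$,
\[
\omega(y)(X)=\frac\hbar u\,\omega([y,\sff_k])(X\setminus u)+O(u^{-2}).
\]
\end{lemma}
\begin{proof}
We use induction on the height. In height $2$ we may take $y=[\se_k,\se_l]$ with $l\ne k$. Then $\omega(y)=c_{kl}\hbar/(u-b)$, where $b$ is the other variable, and $[y,\sff_k]=c_{kl}\se_l$.

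In greater height we may take $y=[\se_l,y']$, with $y'$ of weight $\beta$. Then
\[
\omega(y)(X)=\sum_{a\in X\text{ of colour }l}\omega(y')(X\setminus a)\Big(\prod_{b\in X\setminus a}\zeta(a,b)-\prod_{b\in X\setminus a}\zeta(b,a)\Big).
\]
The term $a=u$ occurs when $l=k$, and its last factor is $(\alpha_k,\beta)\hbar/u+O(u^{-2})$. In the other terms the induction hypothesis applies to $\omega(y')$, while $\zeta(a,u)$ and $\zeta(u,a)$ tend to $1$. So the coefficient of $\hbar/u$ is the image under $\omega$ of
\[
\delta_{kl}(\alpha_k,\beta)\,y'+[\se_l,[y',\sff_k]]=[y,\sff_k].\qedhere
\]
\end{proof}

\begin{theorem}\label{t:map}
For any $Q$ without edge loops, $x_{k,r}\mapsto\xi_{k,r}$ defines a surjective homomorphism $\Psi:Y^+\to\Fs$.
\end{theorem}
\begin{proof}
We have $(a-b)(\zeta(a,b)-\zeta(b,a))=c_{kl}\hbar$ and $\zeta(a,b)+\zeta(b,a)=2$. Hence both sides of \eqref{Y1} map to $c_{kl}\hbar\,a^rb^s$, symmetrized if $k=l$.

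For \eqref{Y2}, let $n=1-c_{kl}$ and $y=(\ad\se_k)^n\se_l$. Then
\[
[y,\sff_k]=n(n-1+c_{kl})(\ad\se_k)^{n-1}\se_l=0.
\]
So $\omega(y)=O(u^{-2})$ in a variable $u$ of colour $k$. By \eqref{e:shuffle}, the poles of $\omega(y)$ are at most simple and lie on diagonals. By symmetry there is no pole between two variables of the same colour. If $b$ is the single variable of colour $l$, then $(u-b)\omega(y)$ is thus a polynomial in $u$ which vanishes at infinity. Hence $\omega(y)=0$.

For any polynomials $(p_m)_{m\in I}$, multiplication by $\prod_{a\in X}p_{\mathrm{colour}(a)}(a)$ is an algebra endomorphism of $\cF$. Apply it to $\omega(y)=0$ with $p_k=\sum_{q=1}^n\tau_q\lambda^{r_q}$ and $p_l=\lambda^s$, for scalars $\tau_q$. The coefficient of $\tau_1\cdots\tau_n$ is \eqref{Y2}.
\end{proof}

\subsection{Injectivity}
In this subsection $Q$ is of type $ADE$. By Theorem~\ref{t:map}, $\omega$ factors through $\fn$.

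\begin{lemma}\label{l:root}
We have $\omega(y)\ne0$ for every non-zero root vector $y\in\fn$.
\end{lemma}
\begin{proof}
This is clear for simple roots. If the root $\beta$ of $y$ is not simple, choose $k$ in its support with $(\beta,\alpha_k)>0$. Then $[y,\sff_k]$ is a non-zero root vector of smaller height. Apply Lemma~\ref{l:infty} and induction.
\end{proof}

The next lemma is well known; compare \cite[\S1.3]{En}. We include a direct proof.

\begin{lemma}\label{l:current}
The assignment $x_{k,r}\mapsto\se_kt^r$ gives $Y^+/\hbar Y^+\cong U(\fn[t])$.
\end{lemma}
\begin{proof}
Let $\mathfrak l$ be the Lie algebra defined by \eqref{Y1} and \eqref{Y2} at $\hbar=0$, so that $Y^+/\hbar Y^+=U(\mathfrak l)$. We show by induction on $|v|$ that the surjection $\mathfrak l_v\to\fn_v[t]$ is bijective. The case $|v|=1$ is clear. Let $|v|\ge2$, and identify $\mathfrak l$ with $\fn[t]$ in smaller heights. Then $\mathfrak l_v$ is spanned by the elements $B(r,s)=[\se_kt^r,yt^s]$, where $y$ is a root vector of weight $v-\alpha_k$.

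We claim that $B(r+1,s)=B(r,s+1)$. For $|v|=2$ this is \eqref{Y1}. Otherwise write $y=[\se_l,y']$, with $y'$ a root vector of weight $\beta$. The Jacobi identity gives
\[
B(r,s_1+s_2)=\big[[\se_k,\se_l]t^{r+s_1},\,y't^{s_2}\big]+\big[\se_lt^{s_1},\,[\se_k,y']t^{r+s_2}\big].
\]
If $[\se_k,\se_l]$ and $[\se_k,y']$ were both non-zero, the roots $\alpha_k,\alpha_l,\beta$ would have pairwise products $-1$. Then $(v,v)=0$, which is impossible. So at most one term is present. It involves $r$ only through $r+s_1$, or only through $r+s_2$, and the claim follows.

The rule $Dx_{k,r}=x_{k,r+1}$ preserves the relations, so it defines a derivation of $\mathfrak l$. By the claim,
\[
DB(r,s)=B(r+1,s)+(|v|-1)B(r,s+1)=|v|\,B(r+1,s).
\]
Hence $D^m$ maps the part of $\mathfrak l_v$ of $t$-degree $0$ onto the part of $t$-degree $m$. The former is a quotient of $\fn_v$, because the $x_{k,0}$ satisfy the Serre relations. So each part has dimension at most $\dim\fn_v$, as required.
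\end{proof}

Tensor powers of $\cF$ are taken over $\Q(\hbar)$, and $f^{(p)}$ denotes $f$ placed in the $p$-th factor.

\begin{lemma}\label{l:cluster}
For each $n\ge1$ there is a $\Q$-algebra homomorphism
\[
\Delta_n:\Fs\to\cF^{\otimes n}[z_1,\dots,z_n],\qquad\hbar\mapsto0,\quad\xi_{k,r}\mapsto\sum_{p=1}^nz_p^r\,\xi_{k,0}^{(p)}.
\]
\end{lemma}
\begin{proof}
View elements of $\cF^{\otimes n}$ as functions of $n$ disjoint sets of variables $X_1,\dots,X_n$. Such functions are multiplied by applying \eqref{e:shuffle} to each set separately. For $f\in\Fs$, make the substitution
\[
\hbar\mapsto\varepsilon\hbar,\qquad a\mapsto z_p+\varepsilon a\quad(a\in X_p)
\]
in $f(X_1\sqcup\dots\sqcup X_n)$. Let $\Delta_nf(X_1,\dots,X_n)$ be the limit as $\varepsilon\to0$. For the generators the limits exist and are as stated. The factor $\zeta(a,b)$ is unchanged by the substitution if $a$ and $b$ lie in the same $X_p$, and tends to $1$ otherwise. By \eqref{e:shuffle}, if all the limits exist for $f$ and $g$, then they exist for $f*g$, and $\Delta_n(f*g)=\Delta_nf\cdot\Delta_ng$.
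\end{proof}

\begin{theorem}\label{t:inj}
In type $ADE$, the map $\Psi:Y^+\to\Fs$ is an isomorphism.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:current} and~\ref{l:cluster}, the map $\Delta_n\Psi$ factors through the homomorphism
\[
U(\fn[t])\to\cF^{\otimes n}[z_1,\dots,z_n],\qquad yt^r\mapsto\sum_pz_p^r\,\omega(y)^{(p)}.
\]
Non-zero scalars have non-zero images. Let $g\in U(\fn[t])$ have degree exactly $n\ge1$ in the standard filtration. Consider the component of its image in which all $n$ tensor factors have non-zero weight. Products of fewer than $n$ elements of $\fn[t]$ contribute nothing to it. A product of $n$ elements contributes the sum over all ways of placing one element in each factor. So this component is the image of the symbol of $g$ under
\[
\Sym^n(\fn[t])\hookrightarrow\fn[t]^{\otimes n}=\fn^{\otimes n}[z_1,\dots,z_n]\xrightarrow{\ \omega^{\otimes n}\ }\cF^{\otimes n}[z_1,\dots,z_n].
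\]
The last map is injective: by Lemma~\ref{l:root}, a basis of root vectors goes to non-zero elements of distinct weights, which are linearly independent over $\Q(\hbar)$. Thus $g$ has non-zero image.

It follows that $\ker\Psi\subset\hbar Y^+$. As $\cF$ has no $\hbar$-torsion, $\ker\Psi=\hbar\ker\Psi\subset\bigcap_m\hbar^mY^+$. This intersection is zero, since $Y^+$ is $\N$-graded by $\deg x_{k,r}=r$ and $\deg\hbar=1$.
\end{proof}

\section{Comparison with the Yangian action on quiver varieties}
\subsection{Lifting the relations to the CoHA}
\begin{prop}\label{p:lift}
In type $ADE$, the assignment $x_{k,r}\mapsto-\lambda^r\in\cP_{\alpha_k}$ defines an isomorphism $Y^+\cong\Ps$, and $\Ps=\uPs$.
\end{prop}
\begin{proof}
We first show that $\Theta$ is injective in each degree $v$ in which a relation \eqref{Y1} or \eqref{Y2} lies. If no arrow joins two vertices in the support of $v$, then $\Lambda_v=R_v=\pt$ and this is clear. Otherwise $v=n\alpha_k+\alpha_l$, where $n\in\{1,2\}$ and one arrow joins $k$ and $l$. Then $R_v=U_1\oplus U_2$, where $U_1=\Hom(V^l,V^k)$ consists of columns and $U_2=\Hom(V^k,V^l)$ of rows. A column times a row is zero only if one of them is zero. Hence $\Lambda_v=U_1\cup U_2$.

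Every class in $\cP_v$ is therefore of the form $\gamma=f_1[U_1]+f_2[U_2]$ with $f_1,f_2\in\SH_v$. Its image is $\Theta(\gamma)=f_1\eu(U_2)+f_2\eu(U_1)$. In terms of the Chern roots $a_q$ of $V^k$ and $b$ of $V^l$,
\[
\eu(U_1)=\prod_q(a_q-b+\hbar/2),\qquad\eu(U_2)=\prod_q(b-a_q+\hbar/2).
\]
These polynomials are coprime. So $\Theta(\gamma)=0$ forces $f_1=f\eu(U_1)$ and $f_2=-f\eu(U_2)$ for some $f\in\SH_v$. Both $\eu(U_1)[U_1]$ and $\eu(U_2)[U_2]$ are the class of the origin, and thus $\gamma=0$.

By \eqref{e:PF} and Theorem~\ref{t:map}, the relations now hold in $\Ps$ itself. We obtain surjections $Y^+\to\Ps\to\uPs\cong\Fs$. Their composition is $\Psi$, which is injective by Theorem~\ref{t:inj}.
\end{proof}

\subsection{The extended CoHA}\label{ss:cartan}
Here $Q$ is again any quiver without edge loops. Let $\cP^0$ be the polynomial algebra over $\Q[\hbar]$ on the $h_{k,r}$. With the normalization of \cite{YZ2}, put
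\[
\Phi_k(z)=1+\hbar\sum_{r\ge0}h_{k,r}z^{-r-1},\qquad
\widehat\Phi_k(z,v)=\prod_{l\in I}\ \prod_{a\text{ of colour }l}\frac{z-a+c_{kl}\hbar/2}{z-a-c_{kl}\hbar/2}\in\SH_v[\![z^{-1}]\!].
\]
The coefficients $b_{k,r}$ of $\hbar^{-1}\log\Phi_k(z)$ are also free generators of $\cP^0$. Let $\hat b_{k,r}(v)\in\SH_v$ be the corresponding coefficients of $\hbar^{-1}\log\widehat\Phi_k(z,v)$. They are additive:
\begin{equation}\label{e:add}
\hat b_{k,r}(v_1+v_2)|_L=\hat b_{k,r}(v_1)\otimes1+1\otimes\hat b_{k,r}(v_2).
\end{equation}
By \eqref{e:linear}, multiplication by these classes defines commuting derivations of $\widetilde\cP$. They preserve $\Ps$ and $\ker\Theta$. So we may form the smash products $\Ps\rtimes\cP^0$ and $\uPs\rtimes\cP^0$. As modules they are tensor products over $\Q[\hbar]$, and $[b_{k,r},g]=\hat b_{k,r}(v)g$ for $g$ of degree $v$. Exponentiating gives the rule used in \cite{YZ}:
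\begin{equation}\label{e:conj}
\Phi_k(z)\,g\,\Phi_k(z)^{-1}=\widehat\Phi_k(z,v)\,g.
\end{equation}

Let $\Phi_k(z)$ act on the summand of $\cM(w)$ of degree $v$ as multiplication by
\begin{equation}\label{e:hact}
\widehat\Phi_k(z,v)^{-1}\prod_u\frac{z-u+\hbar/2}{z-u-\hbar/2},
\end{equation}
where $u$ runs over the Chern roots of $W^k$. Thus $b_{k,r}$ acts by $-\hat b_{k,r}(v)$ plus a class in $A_{G_w\times T}(\pt)$ independent of $v$. For $\gamma\in\cM(w)$ and $g\in\widetilde\cP_{v_2}$, equations \eqref{e:linear} and \eqref{e:add} give
\[
(\gamma\cdot b_{k,r})\cdot g-(\gamma\cdot g)\cdot b_{k,r}=\gamma\cdot\big(\hat b_{k,r}(v_2)g\big).
\]
Hence $\cM(w)$ is a right module over $\Ps\rtimes\cP^0$.

\subsection{Proof of Theorem~\ref{D}}\label{ss:proofD}
(1) Put $\Gamma(h_{k,r})=h_{k,r}$ and $\Gamma(x_{k,r})=-\lambda^r\in\cP_{\alpha_k}$. Relations \eqref{Y1} and \eqref{Y2} hold by \eqref{e:PF} and Theorem~\ref{t:map}. Write $g_s=\Gamma(x_{l,s})$, and apply \eqref{e:conj} to $(z-c_{kl}\hbar/2)g_s-g_{s+1}$. The result is
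\[
z[\Phi_k(z),g_s]-[\Phi_k(z),g_{s+1}]=\tfrac{c_{kl}\hbar}2\big(\Phi_k(z)g_s+g_s\Phi_k(z)\big).
\]
The coefficients lie in the free $\Q[\hbar]$-module $\cP_{\alpha_l}\otimes\cP^0$. Comparing them and dividing by $\hbar$ gives \eqref{Y3}. So $\Gamma$ is well defined. It is surjective because its image contains the generators.

(2) By \eqref{Y3} and induction on $r$, each $h_{k,r}$ can be moved to the right of each $x_{l,s}$. So the multiplication map $Y^+\otimes_{\Q[\hbar]}\cP^0\to Y^{\ge0}$ is surjective. Its composition with $\Gamma$ is bijective by Proposition~\ref{p:lift}. Hence $\Gamma$ is an isomorphism. The same proposition gives $\Ps=\uPs$.

It remains to compare the actions on generators. By Proposition~\ref{p:hecke} and the sign twist, $\Gamma(x_{k,r})$ acts on the summand of degree $v$ by
\[
\gamma\mapsto(-1)^{\chi(\alpha_k,\,v+\alpha_k)}\,p_{2*}\big(c_1(\mathcal L_k)^r\,p_1^*\gamma\big).
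\]
The elements $\Gamma(h_{k,r})$ act by \eqref{e:hact}. These are the operators of right convolution with the classes which define Varagnolo's homomorphism \cite[(4.1), (4.2)]{Va}. As in \cite{YZ}, her choice of signs is made using $\chi$, and her framing space differs from $W$ by a character of $T$. The two actions agree on generators, so they are equal. \qed

\end{document}
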